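# The simulation complexity of likelihood-free Bayesian inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many simulations does it take to recover a posterior distribution when the likelihood is unavailable? For smooth models with $n$ independent observations, we determine the minimax total variation error up to constant factors, for every $n$ and every simulation budget. We do so both for sequential algorithms and for one-shot algorithms such as rejection ABC. At fixed accuracy, sequential algorithms need a bounded number of simulated datasets, while one-shot algorithms need a power of $n$, which we identify. We then find the exact asymptotic cost of posterior sampling. A single algorithm, valid in every regular parametric model, turns $N$ datasets' worth of simulation into $k$ independent draws from the full-data posterior whenever $N>k$. No algorithm does this when $N<k$.

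## 1. The problem and previous work

A parameter $\theta^*$ is drawn from a known prior density $\pi$ on $\Theta=[0,1]^p$. The data $X=(X_1,\dots,X_n)$ are i.i.d. from $P_{\theta^*}$. The target is the exact posterior $\Pi$ given all of $X$.

The model is accessible only through a simulator. At call $t$, an algorithm chooses $z_t\in\Theta$ and receives a fresh draw $Y_t\sim P_{z_t}$. It has a budget of $M$ calls, the equivalent of
$$N=M/n$$
simulated datasets. We consider two classes of randomized algorithms.

- A **sequential** algorithm may choose $z_t$ using $X$ and all earlier simulations. Examples are ABC-MCMC, ABC-SMC and sequential neural methods.
- A **one-shot** algorithm chooses all the $z_t$ before seeing $X$ or any simulation. Examples are rejection ABC, nearest-neighbor ABC and amortized neural methods.

Existing guarantees are mostly upper bounds for particular algorithms.

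**Fixed data.** Biau, Cérou and Guyader [1] showed that nearest-neighbor ABC estimates the posterior given a summary of dimension $d>4$ with mean integrated squared error $O(N^{-4/(d+p+4)})$. See also [2, 3]. They explicitly left aside sequential methods and the choice of summary. Minimax theory for conditional densities [4, 5] corresponds to $n=1$ with an i.i.d. design.

**Growing data.** For rejection ABC with given summaries, the correct limiting posterior comes with an acceptance rate of order at most $n^{-p/2}$ [6]. Li and Fearnhead [7] obtain acceptance probability tending to one by regression adjustment. They assume a suitably concentrated proposal, and their output is a weighted sample targeting the posterior given the summary. The guarantees for one-shot neural methods in [8] require $N$ to grow faster than $n$. Li and Tang [9] learn the summary and reach the full posterior, in maximum mean discrepancy, with $N$ polynomial in $n$. Jiang, Wang and Yang [10] analyze a Langevin sampler built on localized, debiased score estimates.

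**Related optimality results.** Simulation methods can estimate the *parameter* optimally when given enough simulations [11, 12]. Gerber and Polyanskiy [13] determine the number of simulations needed to test two hypotheses.

To our knowledge, the optimal simulation cost of the posterior as a function of $n$ was not known for either class of algorithms. Neither was the gap between the two classes.

## 2. Results

### 2.1 Estimating the posterior

Fix $\beta>1$ and put $\ell=\lceil\beta\rceil-1$. The $\beta$-Hölder norm is the maximum of the sup norms of the derivatives of order at most $\ell$ and the $(\beta-\ell)$-Hölder constants of those of order $\ell$.

Let $\mathcal F$ consist of the models with densities $f_\theta$ on $[0,1]^d$ such that $(x,\theta)\mapsto f_\theta(x)$ has $\beta$-Hölder norm at most $L$, and
$$f_\theta\ge\kappa,\qquad \|f_\theta-f_{\theta'}\|_2\ge\kappa|\theta-\theta'|.$$
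We take $L\ge2$ and $0<\kappa\le\kappa_0(\beta,d,p)$, so that the class contains the models of Section 4. Assume that $\pi$ is bounded above and away from zero. For either class of algorithms, define
$$\mathcal R(n,M)=\inf_{\text{algorithms}}\ \sup_{f\in\mathcal F}\ \mathbb E\,\mathrm{TV}(\widehat\Pi,\Pi).$$
Constants in $\lesssim$ and $\asymp$ depend only on $d,p,\beta,L,\kappa$ and the bounds on $\pi$.

**Theorem 1.** *For all $n,M\ge1$,*
$$\mathcal R(n,M)\asymp\min\{1,\varepsilon\},\qquad \varepsilon=\sqrt n\,\mu+h^{\beta-1}\min\{1,\sqrt n\,h\},$$
*where:*

- *for sequential algorithms, $\mu=M^{-1/2}$ and $h$ solves $Mh^{2\beta+d}\min\{1,\sqrt n\,h\}^p=1$;*
- *for one-shot algorithms, $\mu=M^{-\beta/(2\beta+p)}$ and $h=M^{-1/(2\beta+d+p)}$.*

*The same rates hold if each call must simulate a whole dataset at one parameter value, at cost $n$. In the sequential case this last statement assumes $N\ge C\log(2n)$.*

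Solving for $N$ gives the number of datasets that a sequential algorithm needs to reach a sufficiently small error $\epsilon$.

| Accuracy | Necessary and sufficient order of $N$ | Bottleneck |
|---|---|---|
| $\epsilon\ge n^{-(\beta-1)/(d+2)}$ | $\epsilon^{-2}$ | centering the posterior |
| $n^{-(\beta-1)/2}\le\epsilon\le n^{-(\beta-1)/(d+2)}$ | $n^{-1}\epsilon^{-(2\beta+d)/(\beta-1)}$ | learning the score |
| $\epsilon\le n^{-(\beta-1)/2}$ | $\epsilon^{-2}n^{-p/2}(\sqrt n/\epsilon)^{(d+p)/\beta}$ | learning the likelihood |

Three consequences follow.

1. For fixed $n$, both classes have rate $N^{-\beta/(2\beta+d+p)}$. At $\beta=2$ its square has the exponent found in [1]. Sequential design cannot improve it.
2. For large $n$, the dimensions disappear from the sequential exponent, and the rate becomes $N^{-1/2}$.
3. The sequential risk tends to zero if and only if $N\to\infty$. The one-shot risk tends to zero if and only if $N/n^{p/(2\beta)}\to\infty$.

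The proof uses no Gaussian approximation of the posterior. It therefore covers errors far smaller than the Bernstein–von Mises error.

### 2.2 Sampling from the posterior

The second theorem needs no smoothness in $x$. Let the sample space carry known nested finite partitions $\mathcal P_w$, with $|\mathcal P_w|\le w$, that generate its $\sigma$-field. Every Polish space has such partitions.

Call a model **regular** if:

- it is dominated, and $\theta\mapsto P_\theta$ is injective and continuous in total variation;
- at almost every $\theta$, it is differentiable in quadratic mean with nonsingular Fisher information.

Let $\pi$ be continuous and positive. Fix an integer $k\ge1$ and a real number $N>0$. A **sampler** makes at most $Nn$ sequential calls and outputs $\vartheta_1,\dots,\vartheta_k\in\mathbb R^p$. Its error is
$$e_n=\mathbb E\,\mathrm{TV}\big(\mathrm{Law}(\vartheta_1,\dots,\vartheta_k\mid X),\ \Pi^{\otimes k}\big).$$
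Put
$$\tau=\mathrm{TV}\big(\mathcal N(0,I_p),\ \mathcal N(0,\max\{1,k/N\}I_p)\big).$$

**Theorem 2.**

**(a)** *If $N>k$, a single sampler has $e_n\to0$ in every regular model. If $N\le k$, then for each $\eta>0$ a single sampler has $\limsup e_n\le\tau+\eta$ in every regular model.*

**(b)** *On the sample space $\mathbb R^p$, every sampler has $\limsup e_n\ge\tau$ in some fixed model of the form $P_\theta=\mathcal N(\theta+u,I_p)$.*

Thus the asymptotic price of not knowing the likelihood is **one simulated dataset per posterior draw**, in every dimension. This price includes finding the posterior and learning the summary statistic.

**Scope.** Both theorems count simulations rather than arithmetic, and both concern well-specified i.i.d. models of fixed dimension. The algorithms of Theorem 1 use the constants of $\mathcal F$. The sampler of Theorem 2 uses no model constants, but its guarantee is asymptotic for each fixed model.

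### 2.3 Conventions for the proof of Theorem 1

Multiplying $M$ by a constant changes $\varepsilon$ by a constant factor. It therefore suffices to construct algorithms with $O(M)$ calls.

We may assume $\sqrt n\mu\le1$. Otherwise the upper bound is trivial, and the lower bound follows by increasing $M$ to the first value with $\sqrt n\mu\le1$. We then also have $n\le h^{-(2\beta+d)}$. This is clear if $\sqrt nh<1$, and otherwise $h^{-(2\beta+d)}\ge\mu^{-2}\ge n$.

Let $h_1=1$ for sequential algorithms and $h_1=M^{-1/(2\beta+p)}$ for one-shot algorithms. Round $h$ and $h_1$ down to reciprocals of even integers, which changes only constants. Put $m=\lceil h^{-(2\beta+d)}\rceil$. Then
$$n\lesssim m,\qquad n\le\mu^{-2}\asymp Mh_1^p,\qquad \mu\lesssim h_1^\beta. \tag{1}$$
Also $m\asymp M\min\{1,\sqrt nh\}^p$ in the sequential case, and $m\asymp Mh^p$ in the one-shot case.

## 3. Theorem 1: upper bounds

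Assume $\varepsilon\le1$. The algorithm finds an anchor near $\theta^*$, learns the likelihood around it, and applies Bayes' formula.

### 3.1 Two estimators

**Densities.** Let $Q\subset\Theta$ be a cube of side $h$. Take its regular tensor grid of $(\ell+1)^p$ nodes $z$, with Lagrange polynomials $\lambda_z$. For $t\in Q$ and $\theta\in\Theta$, put
$$A=(1+|\theta-t|/h)^q,\qquad q=p\ell+1.$$
By scaling, $|\lambda_z(\theta)|+h|\nabla\lambda_z(\theta)|\lesssim A$. If $g$ has Hölder norm at most one, its interpolation error $e=\sum_zg(z)\lambda_z-g$ satisfies
$$|e(\theta)|+h|\nabla e(\theta)|\lesssim h^\beta A. \tag{2}$$
To see this, subtract the degree-$\ell$ Taylor polynomial of $g$ at $t$, which interpolation reproduces exactly.

From $m'$ draws at a node $z$, estimate $f_z$ by projecting the empirical measure onto piecewise polynomials of degree $\ell$ on cubes of side $u$. The squared bias is $O(u^{2\beta})$ and the integrated variance is $O(1/(m'u^d))$. Optimizing $u$ gives $\mathbb E\|\hat f_z-f_z\|_2^2\lesssim m'^{-2\beta/(2\beta+d)}$.

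Set $\hat f_\theta=\sum_z\lambda_z(\theta)\hat f_z$. By (2),
$$\mathbb E\|\hat f_\theta-f_\theta\|_2^2\lesssim h^{2\beta}+m'^{-2\beta/(2\beta+d)}\qquad(\theta\in Q). \tag{3}$$
When $m'=m$, integrating the gradient bounds along $[t,\theta]$ gives
$$\mathbb E\|(\hat f_\theta-\hat f_t)-(f_\theta-f_t)\|_2^2\lesssim|\theta-t|^2h^{2\beta-2}A^2\qquad(t\in Q,\ \theta\in\Theta). \tag{4}$$

**Means.** Say that $W$ is sub-Gaussian at scale $s$ if $\mathbb E\exp(W^2/(Cs)^2)\le2$. For each $t\in\Theta$, $O(M)$ calls provide a linear functional $\hat P_t$ such that, for each fixed bounded $g$,
$$\hat P_tg-\textstyle\int gf_t\quad\text{is sub-Gaussian at scale }\mu\|g\|_\infty. \tag{5}$$

A sequential algorithm averages $M$ draws at $t$. A one-shot algorithm partitions $\Theta$ into cubes of side $h_1$, takes $\lceil\mu^{-2}\rceil$ draws at every node, and interpolates the empirical means. Its bias is $O(h_1^\beta\|g\|_\infty)=O(\mu\|g\|_\infty)$ by (2). In both cases Hoeffding's inequality gives (5). In the one-shot case, one table of simulations serves every $t$.

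### 3.2 Finding an anchor

Let $\Gamma$ be the grid of mesh $1/\lceil\sqrt n\rceil$ in $\Theta$, and write
$$\omega(t,\theta)=1+\sqrt n\,|t-\theta|.$$
We use $\mathbb P_\theta$ and $\mathbb E_\theta$ for conditioning on $\theta^*=\theta$.

**Lemma 3.** *In either class, $O(M)$ calls produce $T\in\Gamma$ such that $\mathbb P_\theta\{\omega(T,\theta)\ge x\}\lesssim e^{-cx}$ for all $\theta$ and $x\ge1$.*

*Proof.* The functions $(f_\theta-f_{\theta'})/|\theta-\theta'|$ have $L^2$ norm at least $\kappa$. They are uniformly Hölder in $x$, with exponent $\min\{1,\beta-1\}$. Their projections onto a fixed, sufficiently fine histogram therefore have norm at least $\kappa/2$. Hence the vector $b(\theta)$ of cell probabilities satisfies
$$c_1|\theta-\theta'|\le|b(\theta)-b(\theta')|\le C_1|\theta-\theta'|.$$
Let $S$ be the vector of observed cell frequencies.

*One-shot case.* Estimate $b(t)$ by $\hat b(t)$ using (5), and let $T$ minimize $|\hat b(t)-S|$ over $\Gamma$. Let $t_0\in\Gamma$ be nearest to $\theta$. On $\{T=t\}$,
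$$c_1|t-\theta|\le|\hat b(t)-b(t)|+|\hat b(t_0)-b(t_0)|+|b(t_0)-b(\theta)|+2|S-b(\theta)|.$$
The right side is sub-Gaussian at scale $n^{-1/2}$. Thus $\mathbb P_\theta(T=t)\lesssim e^{-cn|t-\theta|^2}$. Summing over $t$ gives the claim.

*Sequential case.* We iterate nearest-neighbor ABC. Put $J=\lceil\log_2\sqrt n\rceil$ and $r_j=\sqrt p\,2^{-j}$, and take any $T_0\in\Theta$.

At stage $j=1,\dots,J$, choose a $c_1r_j/(2C_1)$-net of $\Theta\cap B(T_{j-1},r_{j-1})$ of bounded cardinality. Simulate $\lceil n2^{j-J}\rceil$ draws at each net point. Let $T_j$ be the point whose frequencies are nearest to $S$. The total cost is $O(n)$.

Suppose that $|T_{j-1}-\theta|\le r_{j-1}$, and that $S$ and all frequency vectors of stage $j$ are within $c_1r_j/8$ of their means. Then $|b(T_j)-b(\theta)|\le c_1r_j$, so $|T_j-\theta|\le r_j$. By Hoeffding's inequality, the condition on the frequencies fails with probability $O(\exp(-c2^{J-j}))$.

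If the first $j$ stages succeed, then $|T_J-\theta|\le r_j+\sum_{i\ge j}r_i\le3r_j$, whatever happens later. Hence
$$\mathbb P_\theta(|T_J-\theta|>3r_j)\lesssim\exp(-c2^{J-j}).$$
Since $2^{J-j}\asymp\sqrt n\,r_j$, rounding $T_J$ to $\Gamma$ proves the claim. ∎

### 3.3 From local likelihoods to the posterior

Put $a=2q+2$ and $R=\varepsilon^{-1/(a+p)}$. Suppose that for each $t\in\Gamma$ we have a simulation experiment, independent of $(\theta^*,X,T)$, that produces nonnegative functions $r^t_\theta(x)$. Run the experiment for $t=T$ and output
$$\widehat\Pi(d\theta)\propto\pi(\theta)\prod_{i=1}^nr^T_\theta(X_i)\,\mathbf 1\{\omega(T,\theta)\le R\}\,d\theta.$$
The output is arbitrary if the total mass is zero. The next lemma handles the dependence of $T$ on $X$ by Le Cam's discretization device.

**Lemma 4.** *Suppose there are positive functions $w_t(x)$, possibly unknown, such that $Z_{t,\theta}=\prod_i(w_tr^t_\theta/f_\theta)(X_i)$ satisfies*
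$$\mathbb E_\theta\big(\sqrt{Z_{t,\theta}}-1\big)^2\lesssim\varepsilon^2\omega(t,\theta)^a\quad\text{whenever }\omega(t,\theta)\le R. \tag{6}$$
*Then $\mathbb E\,\mathrm{TV}(\widehat\Pi,\Pi)\lesssim\varepsilon$.*

*Proof.* For a probability density $u$ and a function $v\ge0$, we have $\mathrm{TV}(u,v/\int v)\le\|u-v\|_1$. The measure $\widehat\Pi$ is the normalization of $Z_{T,\theta}\mathbf 1\{\omega\le R\}\Pi(d\theta)$. Given $X$ and all simulations, $\theta^*$ has law $\Pi$. So the risk is at most
$$\mathbb E\,\big|Z_{T,\theta^*}\mathbf 1\{\omega(T,\theta^*)\le R\}-1\big|.$$

Condition on $\theta^*=\theta$ and sum over the values of $T$. Use $|Z-1|\le(\sqrt Z-1)^2+2|\sqrt Z-1|$, Cauchy–Schwarz and Lemma 3. Up to a constant, we obtain the bound
$$e^{-cR}+\sum_{t:\,\omega(t,\theta)\le R}\Big(\varepsilon^2\omega^a+\varepsilon\,\omega^{a/2}e^{-c\omega/2}\Big)\lesssim e^{-cR}+\varepsilon^2R^{a+p}+\varepsilon\lesssim\varepsilon.$$
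Here we used that $O(x^p)$ grid points have $\omega\le x$. ∎

It remains to construct experiments satisfying (6).

### 3.4 The case $\sqrt nh\ge1$

We estimate the likelihood ratio to the anchor and normalize it with fresh simulations. The normalization is in the spirit of [14] and of the score debiasing in [10].

Build $\hat f$ on the cube of side $h$ containing $t$, with $m$ draws per node. A one-shot algorithm does this for every cube. In either class the cost is $O(M)$.

The true ratio $\rho^*=f_\theta/f_t$ takes values in the interval
$$[\kappa/L,\ L/\kappa]\ \cap\ [1-C_0|\theta-t|,\ 1+C_0|\theta-t|],\qquad C_0=L\sqrt p/\kappa.$$
Let $\rho$ be $1+(\hat f_\theta-\hat f_t)/\max\{\hat f_t,\kappa\}$, clipped to this interval. Pointwise,
$$|\rho-\rho^*|\lesssim|(\hat f_\theta-\hat f_t)-(f_\theta-f_t)|+|\theta-t|\,|\hat f_t-f_t|.$$
Since $1+|\theta-t|/h\le\omega$, bounds (3) and (4) give
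$$n\,\mathbb E\|\rho-\rho^*\|_2^2\lesssim h^{2\beta-2}\omega^a\lesssim\varepsilon^2\omega^a. \tag{7}$$

Let $\nu=\int\rho f_t$. Using independent simulations, let $\hat\nu$ be $1+\hat P_t(\rho-1)$, clipped to $[\kappa/L,L/\kappa]$. Define
$$r^t_\theta=\rho/\hat\nu,\qquad w_t=f_t.$$

The function $g=f_t\rho/\nu$ is a probability density. Since $\nu-1=\int(\rho-\rho^*)f_t$, it satisfies $\|g-f_\theta\|_2\lesssim\|\rho-\rho^*\|_2$. Write
$$\sqrt{Z_{t,\theta}}=\sqrt{Z'}\,e^U,\qquad Z'=\prod_i\frac{g}{f_\theta}(X_i),\qquad U=\frac n2\log\frac\nu{\hat\nu}.$$
Condition on the simulations. Then $\mathbb E_\theta Z'=1$, and subadditivity of squared Hellinger distance over products gives
$$\mathbb E_\theta(\sqrt{Z'}-1)^2\le n\|\sqrt g-\sqrt{f_\theta}\|_2^2\lesssim n\|\rho-\rho^*\|_2^2.$$

By (5), conditionally on $\rho$, the variable $U$ is sub-Gaussian at scale $n\mu|\theta-t|\le\varepsilon\omega\le1$. Therefore $\mathbb E(e^U-1)^2\lesssim\varepsilon^2\omega^2$. Now (6) follows from (7) and the identity
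$$\sqrt{Z_{t,\theta}}-1=(\sqrt{Z'}-1)+\sqrt{Z'}(e^U-1).$$

### 3.5 The case $\sqrt nh<1$

Partition $\Theta$ into cubes of side $h$ and build $\hat f$ separately on each. A one-shot algorithm uses $m$ draws per node, at cost $O(mh^{-p})=O(M)$.

A sequential algorithm puts $\omega_Q=\min_{\theta\in Q}\omega(t,\theta)$. It uses $\lceil m\omega_Q^{-p-1}\rceil$ draws per node on the cubes with $\omega_Q\le R$, and ignores the others. On the cubes used,
$$m\omega_Q^{-p-1}\ge m\varepsilon\gtrsim\sqrt n\,h^{-\beta-d}\gtrsim n,$$
so rounding up costs only a constant factor. The number of cubes with $\omega_Q\le x$ is $O((x/(\sqrt nh))^p)$. Summing over dyadic $x$ bounds the cost by $O(m(\sqrt nh)^{-p})=O(M)$.

Let $r^t_\theta$ be $\hat f_\theta$, clipped to $[\kappa,L]$ and normalized to integrate to one. Take $w_t=1$. Hellinger subadditivity and (3) give
$$\mathbb E_\theta\big(\sqrt{Z_{t,\theta}}-1\big)^2\lesssim n\,\mathbb E\|\hat f_\theta-f_\theta\|_2^2\lesssim nh^{2\beta}\omega^{p+1}\lesssim\varepsilon^2\omega^a.$$
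This proves the upper bounds.

Every batch of draws at a single parameter value has size $\gtrsim n$, except for the $O(\log(2n))$ batches of the sequential anchor search. Rounding batches up to whole datasets proves the upper bound in the last statement of Theorem 1. Lower bounds carry over automatically to this smaller class of algorithms.

## 4. Theorem 1: lower bounds

We use random-sign constructions of Assouad type. The target depends on $X$ through a normalized product of $n$ factors, so we first reduce posterior estimation to estimating one log-likelihood ratio.

### 4.1 The reduction

Let $f$ be a random element of $\mathcal F$, independent of $\theta^*$, and fix an algorithm. Given $f$, $X$ and the algorithm's whole run, $\theta^*$ has density $\Pi(\cdot)$.

Let $\mathcal G$ be generated by $X$, the run (including its internal randomness), and $\theta^*$. Thus $\theta^*$ is revealed, but only after the simulations have been made.

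For $|\theta-\theta'|\le n^{-1/2}$, we have
$$\mathbb E_\theta\prod_i\frac{f_\theta}{f_{\theta'}}(X_i)=\Big(1+\int\frac{(f_\theta-f_{\theta'})^2}{f_{\theta'}}\Big)^n\lesssim1. \tag{8}$$

**Lemma 5.** *Let $|v|\le n^{-1/2}$. Let $\mathcal E$ be an event determined by $\theta^*$ on which $\theta^*+v\in\Theta$. Suppose that on $\mathcal E$,*
$$\Lambda:=\sum_i\log\frac{f_{\theta^*+v}}{f_{\theta^*}}(X_i)=\Lambda_0+\sum_j\sigma_jD_j,$$
*where $\Lambda_0$ and the $D_j$ are $\mathcal G$-measurable. Suppose that, given $\mathcal G$, the $\sigma_j$ are independent signs with means $\tanh H_j$. If $\gamma\lesssim1$ and*
$$\mathbb E\Big[\sum_jD_j^2(1-H_j^2)_+;\ \mathcal E\Big]\gtrsim\gamma^2,\qquad \mathbb E\Big[\Big(\sum_jD_j^2\Big)^2;\ \mathcal E\Big]\lesssim\gamma^4, \tag{9}$$
*then $\mathbb E\,\mathrm{TV}(\widehat\Pi,\Pi)\gtrsim\gamma$.*

*Proof.* Let $\Lambda'$ be a conditionally independent copy of $\Lambda$ given $\mathcal G$. The difference $\Lambda-\Lambda'$ is conditionally a sum of independent symmetric terms, and $1-\tanh^2H\ge(1-H^2)_+$. So $(\Lambda-\Lambda')\mathbf 1_{\mathcal E}$ has second moment $\gtrsim\gamma^2$ and fourth moment $\lesssim\gamma^4$.

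By the Paley–Zygmund and triangle inequalities, there are $c_0>0$ and $\eta\asymp\gamma$, with $\eta\le1$, such that every $\mathcal G$-measurable $\hat\Lambda$ satisfies
$$\mathbb P(\mathcal E,\ |\hat\Lambda-\Lambda|\ge\eta)\ge2c_0.$$
By (8), $\mathbb E[e^{-\Lambda};\mathcal E]\lesssim1$. Hence, for a large constant $C$,
$$\mathbb P(\mathcal E,\ |\hat\Lambda-\Lambda|\ge\eta,\ \Lambda\ge-C)\ge c_0. \tag{10}$$

Let $\hat q$ be the density of the absolutely continuous part of $\widehat\Pi$, and put $u=\hat q/\Pi$. Take
$$\hat\Lambda=\log\frac{\hat q(\theta^*+v)\,\pi(\theta^*)}{\hat q(\theta^*)\,\pi(\theta^*+v)},$$
or zero if this is not a real number. In the first case, $\hat\Lambda-\Lambda=\log u(\theta^*+v)-\log u(\theta^*)$. In either case, on the event in (10), at least one of $u(\theta^*)$ and $u(\theta^*+v)$ differs from $1$ by more than $\eta/5$.

Since $\Pi(\theta^*+v)/\Pi(\theta^*)\asymp e^\Lambda$, we conclude that
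$$\begin{aligned}4\,\mathbb E\,\mathrm{TV}(\widehat\Pi,\Pi)&\ge\mathbb E\int_{\Theta\cap(\Theta-v)}\big(|\hat q-\Pi|(\theta)+|\hat q-\Pi|(\theta+v)\big)\,d\theta\\&\gtrsim\mathbb E\big[|u(\theta^*)-1|+e^\Lambda|u(\theta^*+v)-1|;\ \mathcal E\big]\gtrsim\eta.\qquad∎\end{aligned}$$

The next lemma limits how precisely an algorithm can aim its simulations.

**Lemma 6.** *Partition $\Theta$ into cubes of side $h$. Let $K$ count the calls made in the cube containing $\theta^*$. Then $\mathbb P(K>Am)\lesssim A^{-1/2}$ for $A\ge1$.*

*Proof.* For one-shot algorithms, $\mathbb EK\lesssim Mh^p\asymp m$. For sequential algorithms with $\sqrt nh\ge1$, we have $K\le M\asymp m$.

In the remaining case, let $B=\Theta\cap B(\theta^*,n^{-1/2})$ and $\mathcal L(\theta)=\prod_if_\theta(X_i)$. By Cauchy–Schwarz,
$$\Pi(\theta^*)\lesssim\Big(\int_B\frac{\mathcal L(\theta)}{\mathcal L(\theta^*)}d\theta\Big)^{-1}\le|B|^{-2}\int_B\frac{\mathcal L(\theta^*)}{\mathcal L(\theta)}d\theta.$$
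So $\mathbb E\,\Pi(\theta^*)\lesssim n^{p/2}$ by (8). Conditioning on $f$, $X$ and the run, and summing over calls, gives
$$\mathbb E\big[K;\ \Pi(\theta^*)\le\sqrt A\,n^{p/2}\big]\le M\sqrt A\,n^{p/2}h^p\lesssim\sqrt A\,m.$$
Apply Markov's inequality to both bounds. ∎

We also use an elementary bound. Suppose an adapted sum has nonzero increments only at predictable times, at most $K'$ of them. If each increment has conditional mean and second moment $O(\rho)$, the Doob decomposition gives
$$\mathbb E(\text{sum})^2\lesssim K'\rho+(K'\rho)^2. \tag{11}$$

**The base model.** Choose smooth nonzero functions $\phi_1,\dots,\phi_p$ with integral zero and disjoint supports in $\{x_1<1/2\}$. Take them small enough that
$$f^0_\theta=1+\theta\cdot\phi$$
has Hölder norm at most $3/2$ and satisfies $|f^0_\theta-1|\le1/10$. Then $\|f^0_\theta-f^0_{\theta'}\|_2\asymp|\theta-\theta'|$.

Below, $A$ is a large constant and $\alpha$ is a small one. Until they are fixed, implied constants do not depend on them.

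### 4.2 The term $h^{\beta-1}\min\{1,\sqrt nh\}$

Take smooth functions $\psi$ on $(0,1)^d$ and $\chi$ on $(0,1)^p$, compactly supported and bounded by one in absolute value. Require $\psi\not\equiv0$, $\int\psi=0$, and $\chi(y)=y_1$ on $[1/4,3/4]^p$.

Let $\psi_j$ be the rescaled copies of $\psi$ on the $h^{-d}/2$ cubes of side $h$ in $\{x_1\ge1/2\}$. Let $\chi_Q$ be the rescaled copies of $\chi$ on the cubes $Q$ of side $h$ in $\Theta$. With independent uniform signs $\sigma_{jQ}$, set
$$f_\theta(x)=f^0_\theta(x)+a\sum_{j,Q}\sigma_{jQ}\psi_j(x)\chi_Q(\theta),\qquad a=\alpha h^\beta.$$
The perturbation has Hölder norm $O(\alpha)$ and vanishes on $\{x_1<1/2\}$. So $f\in\mathcal F$ for small $\alpha$.

Let $Q$ now denote the cube containing $\theta^*$, and write $\sigma_j=\sigma_{jQ}$. Let $\mathcal E$ be the event that the relative position of $\theta^*$ in $Q$ lies in $[1/4,1/2]^p$. Then $\mathbb P(\mathcal E)\gtrsim1$. Put
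$$\delta=\tfrac14\min\{h,n^{-1/2}\},\quad v=(\delta,0,\dots,0),\quad \chi_0=\chi_Q(\theta^*),\quad\chi_1=\chi_Q(\theta^*+v).$$
On $\mathcal E$, we have $\chi_1-\chi_0=\delta/h$.

Each observation or simulation has a likelihood involving at most one sign. The rule for choosing the calls involves none. Hence the signs are independent given $\mathcal G$, even under a sequential design. The identity
$$\log(1+\sigma y)=\tfrac12\log(1-y^2)+\sigma\operatorname{artanh}y$$
gives the structure required by Lemma 5, with
$$D_j=\sum_i\big[\operatorname{artanh}(a\chi_1\psi_j(X_i))-\operatorname{artanh}(a\chi_0\psi_j(X_i))\big]$$
and $H_j=V_j+U_j$, where
$$V_j=\sum_i\operatorname{artanh}(a\chi_0\psi_j(X_i)),\qquad U_j=\sum_t\operatorname{artanh}(a\chi_Q(z_t)\psi_j(Y_t)).$$

Put $g=a\delta/h$, $\gamma=\sqrt n\,g$ and $\lambda=nh^d$. By (1), $a^2\lambda\lesssim\alpha^2$. In the next three steps, condition on all signs and on a value of $\theta^*$ for which $\mathcal E$ holds.

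**Size of the $D_j$.** Each summand of $D_j$ equals $g\psi_j(X_i)(1+O(a^2))$. The density on the support of $\psi_j$ is $1+O(a)$. The summand therefore has mean $O(gah^d)$ and variance $\asymp g^2h^d$. It follows that
$$\mathbb E\sum_jD_j^2\gtrsim\gamma^2,\qquad \mathbb ED_j^4\lesssim g^4\big(\lambda+\lambda^2+(a\lambda)^4\big)\lesssim g^4(\lambda+\lambda^2).$$

Introduce fresh uniform signs $\epsilon_j$. Given these, $\sum_j\epsilon_jD_j$ is a sum of $n$ i.i.d. terms of size $O(g)$, with total mean $\sum_j\epsilon_j\mathbb ED_j$. By Jensen's inequality,
$$\mathbb E\Big(\sum_jD_j^2\Big)^2\le\mathbb E\Big(\sum_j\epsilon_jD_j\Big)^4\lesssim n^2g^4+\Big(\sum_j(\mathbb ED_j)^2\Big)^2\lesssim\gamma^4\big(1+(a^2\lambda)^2\big)\lesssim\gamma^4.$$

**Information in the data.** The same calculation as for $D_j$ gives $\mathbb EV_j^4\lesssim a^4(\lambda+\lambda^2)$. By Cauchy–Schwarz,
$$\sum_j\mathbb E[D_j^2V_j^2]\lesssim h^{-d}g^2a^2(\lambda+\lambda^2)=\gamma^2a^2(1+\lambda)\lesssim\alpha^2\gamma^2.$$

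**Information in the simulations.** Let $\tilde U_j$ be $U_j$ stopped after $\lfloor Am\rfloor$ calls in $Q$. Conditionally also on $X$, its increments have conditional mean and second moment $O(a^2h^d)$. Since $ma^2h^d\asymp\alpha^2$, bound (11) gives
$$\mathbb E[\tilde U_j^2\mid X]\lesssim A\alpha^2\qquad\text{when }A\alpha^2\le1.$$

**Conclusion.** We always have
$$(1-H_j^2)_+\ge1-\mathbf 1\{K>Am\}-2V_j^2-2\tilde U_j^2.$$
Multiply by $D_j^2$, sum over $j$, and take unconditional expectations on $\mathcal E$. Bound the indicator term by Cauchy–Schwarz and Lemma 6. This yields
$$\mathbb E\Big[\sum_jD_j^2(1-H_j^2)_+;\ \mathcal E\Big]\ge\gamma^2\big(c-CA^{-1/4}-CA\alpha^2\big).$$
Choose $A$ large and then $\alpha$ small. Now (9) holds, and
$$\mathcal R(n,M)\gtrsim\gamma\asymp h^{\beta-1}\min\{1,\sqrt nh\}.$$

### 4.3 The term $\sqrt n\mu$

Now use cubes $Q$ of side $h_1$. If $h_1<n^{-1/2}$, keep the previous $\chi$. Otherwise take $\chi$ equal to one on $[1/4,3/4]^p$. With independent uniform signs, set
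$$f_\theta=f^0_\theta+s\,\phi_1\sum_Q\sigma_Q\chi_Q(\theta),\qquad s=\alpha\mu.$$
By (1), the perturbation has Hölder norm $O(\alpha)$. It changes the coefficient $\theta_1$ by an $O(\alpha)$-Lipschitz function of $\theta$. So $f\in\mathcal F$ for small $\alpha$.

Define $Q,\mathcal E,\delta,v,\chi_0,\chi_1$ as before, with $h_1$ in place of $h$. Put $\gamma=\sqrt n\,s$. Only the sign $\sigma_Q$ enters $\Lambda$. Its coefficient is $D=\sum_iw(X_i)$, where
$$w=\operatorname{artanh}\frac{s\chi_1\phi_1}{f^0_{\theta^*+v}}-\operatorname{artanh}\frac{s\chi_0\phi_1}{f^0_{\theta^*}}.$$
We claim that on $\mathcal E$, conditionally on the signs and $\theta^*$,
$$\mathbb ED^2\gtrsim\gamma^2,\qquad\mathbb ED^4\lesssim\gamma^4. \tag{12}$$

If $h_1\ge n^{-1/2}$, then $\chi_0=\chi_1=1$, and the mean value theorem gives $-w\asymp s\delta\phi_1^2$. Thus $|\mathbb ED|\gtrsim\gamma$ and $|D|\lesssim\gamma$.

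If $h_1<n^{-1/2}$, then $\chi_0\in[1/4,1/2]$ and $\chi_1=\chi_0+1/4$. Here
$$w=s\phi_1B\,(1+O(s^2)),\qquad B=\frac{\chi_1}{f^0_{\theta^*+v}}-\frac{\chi_0}{f^0_{\theta^*}}\in[1/10,1].$$
Thus $|w|\asymp s|\phi_1|$. Since $\phi_1$ vanishes on half of the sample space, $\operatorname{Var}w(X_1)\asymp s^2$. Also $Bf_{\theta^*}=1/4+O(\delta+s)$ and $\int\phi_1=0$, so $\mathbb Ew(X_1)=O(s/\sqrt n)$. These bounds give (12) in this case too.

The variable $H$ of Lemma 5 is a sum of terms $\operatorname{artanh}(s\chi_Q\phi_1/f^0)$. There is one for each observation and one for each call in $Q$. Each has conditional mean and second moment $O(s^2)$. In both classes, (1) shows that the expected number of terms is $O(\mu^{-2})$. Stopping after $A\mu^{-2}$ terms and using (11) gives
$$\mathbb P(|H|>1/2)\lesssim A^{-1}+A\alpha^2\qquad\text{when }A\alpha^2\le1.$$
By (12) and Cauchy–Schwarz,
$$\mathbb E[D^2(1-H^2)_+;\ \mathcal E]\ge\gamma^2\big(c-C\,\mathbb P(|H|>1/2)^{1/2}\big).$$
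Choose $A$ large and then $\alpha$ small. Lemma 5 gives $\mathcal R(n,M)\gtrsim\sqrt n\mu$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The sampler learns the score, as in adaptive estimation [15], and matches its mean by a Robbins–Monro recursion [16]. The resulting simulation error has the variance familiar from indirect inference [17]. We use that error as part of the posterior randomness. A related idea appears in [18, 19], where each draw requires an optimization that repeatedly reruns the simulator with a frozen seed.

### 5.1 The sampler

Put $w=\lceil\log n\rceil$ and $m=\lceil\sqrt n\rceil$, and fix $\zeta>0$. Frequencies refer to the cells of $\mathcal P_w$, and $\mathbf e_j$ is the $j$th coordinate vector.

1. Simulate $m$ draws at every point of a grid of mesh $w^{-3}$ in $\Theta$. Let $T$ be the point whose frequencies are nearest in $\ell^1$ to those of $X_1,\dots,X_m$.

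2. Simulate $m$ new draws at $T$ and at each $T+w^{-2}\mathbf e_j$. Call their frequencies $q_0$ and $q_j$. Retain the cells $A$ with $q_0(A)\ge w^{-2}$. Define
$$\hat s_j=w^2\,\frac{q_j(A)-q_0(A)}{q_0(A)}$$
on each retained cell $A$, and $\hat s_j=0$ elsewhere. Set $\hat J=\sum_Aq_0(A)\hat s(A)\hat s(A)^\top$ and $\psi=\hat J^{-1}\hat s$.

3. Let $\bar\psi$ be the average of $\psi(X_i)$ over $i>m$. Start from $\theta_{t_0}=T$, where $t_0=w^5$, and iterate
$$\theta_t=\theta_{t-1}+\frac{\bar\psi-\psi(Y_t)}t,\qquad Y_t\sim P_{\theta_{t-1}},$$
until the budget is exhausted at time $t_1$.

4. Draw independent standard Gaussian vectors $G_0,\dots,G_k$, and let $\bar G=k^{-1}\sum_{i=1}^kG_i$. Output
$$\vartheta_i=\theta_{t_1}+(n\hat J)^{-1/2}(G_i-\bar G+\zeta G_0),\qquad i=1,\dots,k.$$

If a call would leave $\Theta$, or $\hat J$ is singular, or the budget runs out before Step 3, output a fixed point. Steps 1 and 2 cost $o(n)$ calls, so $t_1\sim Nn$.

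### 5.2 Proof of part (a)

By dominated convergence, we may fix an interior point $\theta^*$ at which the model is differentiable in quadratic mean, with score $s$ and nonsingular information $J$. Write $P_*=P_{\theta^*}$, and let $\|\cdot\|_*$ be the $L^2(P_*)$ norm. Constants may now depend on the model and on $\theta^*$.

The Bernstein–von Mises theorem holds under our assumptions [20, Theorem 10.1 and Lemma 10.6]. It states that
$$\mathrm{TV}\big(\Pi,\ \mathcal N(\hat\theta_n,(nJ)^{-1})\big)\to0\ \text{ in probability},\qquad\hat\theta_n=\theta^*+\frac1n\sum_iJ^{-1}s(X_i). \tag{13}$$

Write the difference of densities as $p_\theta-p_*=2\sqrt{p_*}(\sqrt{p_\theta}-\sqrt{p_*})+(\sqrt{p_\theta}-\sqrt{p_*})^2$. Differentiability in quadratic mean then gives, uniformly over bounded $g$,
$$|P_{\theta^*+u}g-P_*g-u\cdot P_*(gs)|\le o(|u|)\|g\|_*+C|u|^2\|g\|_\infty. \tag{14}$$

**Step 1 localizes.** For all large $w$ and all $\theta\in\Theta$,
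$$\sum_{A\in\mathcal P_w}|P_\theta(A)-P_*(A)|\asymp|\theta-\theta^*|. \tag{15}$$
The upper bound follows from (14). For the lower bound, martingale convergence gives $P_*(s\mid\mathcal P_w)\to s$ in $L^2$. So the cell probabilities of some fixed partition have an injective derivative at $\theta^*$. This proves the bound near $\theta^*$ for that partition and all its refinements. Away from $\theta^*$, the left side is continuous in $\theta$ and increases with $w$ to a positive limit. Compactness gives the rest of (15).

By Hoeffding's inequality and a union bound, all frequencies in Steps 1 and 2 are within $n^{-1/5}$ of their means with probability tending to one. Hence $|T-\theta^*|=O_P(w^{-3})$.

**Step 2 learns the score.** Uniformly in $A$, we have $q_0(A)-P_*(A)=O_P(w^{-3})$. So $q_0(A)/P_*(A)\to1$ uniformly on retained cells, and the discarded cells have total mass $O_P(1/w)$.

Let $V$ be the span of the indicators of retained cells. With probability tending to one, every $g\in V$ satisfies $\|g\|_\infty\le2w\|g\|_*$. Define $\tilde s_j$ like $\hat s_j$, but with denominator $P_*(A)$. By (14), uniformly over $g\in V$ with $\|g\|_*\le1$,
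$$P_*(g\tilde s_j)=w^2\big(P_{T+w^{-2}\mathbf e_j}g-P_Tg\big)+o_P(1)=P_*(gs_j)+o_P(1).$$
Thus $\tilde s_j$ is within $o_P(1)$ of the orthogonal projection of $s_j$ onto $V$. This projection tends to $s_j$, by martingale convergence and the bound on the discarded mass. Consequently,
$$\hat J=J+o_P(1),\qquad\|\psi-J^{-1}s\|_*=o_P(1),\qquad\|\psi\|_\infty=O_P(w). \tag{16}$$

We record three consequences. First, $\psi$ is independent of $X_{m+1},\dots,X_n$, so a variance calculation gives
$$\Delta:=\bar\psi-P_*\psi=\hat\theta_n-\theta^*+o_P(n^{-1/2}).$$
Second, by (14) and (16), for $|u|\le w^{-2}$,
$$P_{\theta^*+u}\psi-P_*\psi=u+r(u),\qquad|r(u)|\le\eta_n|u|,\qquad\eta_n=o_P(1).$$
Third, $\operatorname{Cov}_{\theta^*+u}(\psi)\to J^{-1}$ in probability, uniformly on this ball. Indeed, changing the measure from $P_*$ to $P_{\theta^*+u}$ changes the $L^2$ norm of a function $g$ by at most $\|g\|_\infty\|\sqrt{p_{\theta^*+u}}-\sqrt{p_*}\|_2$. For a fixed linear combination of the coordinates of $\psi$, this is $O_P(1/w)$.

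**Step 3 uses its budget efficiently.** Condition on $X$ and Steps 1–2. By restricting to events of probability arbitrarily close to one, we may treat the preceding $O_P$ and $o_P$ bounds as deterministic.

Let $u_t=\theta_t-\theta^*$, and let $S$ be the first time that $|u_t|>w^{-2}$. Define the stopped martingale
$$W_t=\sum_{t_0<i\le t\wedge S}\big(\psi(Y_i)-P_{\theta_{i-1}}\psi\big).$$
For $t\le S$, the recursion telescopes to
$$tu_t=t_0u_{t_0}+(t-t_0)\Delta-W_t-\sum_{i=t_0}^{t-1}r(u_i). \tag{17}$$
Doob's inequality on dyadic blocks gives $\max_{t\ge t_0}|W_t|/t=O_P(t_0^{-1/2})=O_P(w^{-5/2})$. So (17) implies $\max_{t\le S\wedge t_1}|u_t|=o_P(w^{-2})$. Hence $\mathbb P(S\le t_1)\to0$.

Put $a_t=\mathbb E[|u_t|;\ t\le S]$. For $t\le t_1$, identity (17) gives
$$ta_t\le C\sqrt t+\eta_n\sum_{i=t_0}^{t-1}a_i.$$
Once $\eta_n\le1/4$, induction yields $a_t\le2C/\sqrt t$. The last sum in (17) is therefore $o_P(\sqrt n)$ at $t=t_1$, and
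$$\theta_{t_1}=\hat\theta_n-W_{t_1}/t_1+o_P(n^{-1/2}).$$

The increments of $W$ are $O(w)=o(\sqrt n)$, and their average conditional covariance tends to $J^{-1}$. By the martingale central limit theorem,
$$(nJ)^{1/2}(\theta_{t_1}-\hat\theta_n)\Rightarrow\mathcal N(0,I_p/N), \tag{18}$$
conditionally on $X$ and Steps 1–2, in probability.

**Step 4 supplies the remaining randomness.** Use the coordinates $(nJ)^{1/2}(\vartheta_i-\hat\theta_n)$. Split the $k$ outputs into their mean and their deviations from the mean. These two parts are conditionally independent.

By (16), the deviations converge in total variation to those of $k$ independent standard Gaussian vectors. By (18), the mean converges to $\mathcal N(0,(N^{-1}+\zeta^2)I_p)$. This convergence is also in total variation: convolution with a nondegenerate Gaussian turns weak convergence into pointwise convergence of densities, and Scheffé's lemma applies.

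By (13), $\Pi^{\otimes k}$ has the same limiting deviations, with an independent mean of law $\mathcal N(0,I_p/k)$. Averaging over Steps 1–2 cannot increase total variation. Therefore
$$\limsup e_n\le\mathrm{TV}\big(\mathcal N(0,(N^{-1}+\zeta^2)I_p),\ \mathcal N(0,I_p/k)\big).$$
If $N>k$, take $\zeta^2=1/k-1/N$. Otherwise take $\zeta$ small. This proves (a).

### 5.3 Proof of part (b)

Assume $N<k$, since otherwise $\tau=0$. Draw $u$ uniformly from $[0,1]^p$ and use the model $P_\theta=\mathcal N(\theta+u,I_p)$. We may assume that exactly $M=\lfloor Nn\rfloor$ calls are made.

Whatever the design, the vectors $Y_t-z_t$ are i.i.d. $\mathcal N(u,I_p)$ given $u$. Write their mean as $Z=u+\xi/\sqrt M$, with $\xi$ standard Gaussian. Put $y=\theta^*+u$.

Let $\hat u=\bar X-\bar\vartheta$, where the bars denote averages. This is a function of $(Z,y)$ and of noise independent of $(u,\theta^*,\xi)$. That noise consists of the centered simulation residuals, the vectors $X_i-y$, and the sampler's internal randomness.

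Let $\rho$ be the joint density of $(u,y)$, and let $\varphi$ be the standard Gaussian density. The triple $(\xi,Z,y)$ has density
$$\varphi(\xi)\,\rho(z-\xi/\sqrt M,\ y).$$
By continuity of translation in $L^1$, this converges in $L^1$ to $\varphi(\xi)\rho(z,y)$. Under the limit, $\xi$ is independent of $(Z,\hat u)$.

Now $\sqrt M(\hat u-u)=\xi+\sqrt M(\hat u-Z)$, and a ball of given radius has the largest Gaussian measure when it is centered. So for every $r>0$,
$$\limsup_n\ \mathbb P\big(\sqrt{nk}\,|\bar X-\bar\vartheta-u|\le r\big)\le\mathbb P\big(|\xi|\le r\sqrt{N/k}\big).$$

For exact posterior draws, the same event has probability tending to $\mathbb P(|\xi|\le r)$, by (13) with $\hat\theta_n=\bar X-u$. The supremum over $r$ of the difference of these two limits is $\tau$, because the likelihood ratio of two centered isotropic Gaussians is monotone in the radius.

Writing $e_n(u)$ for the error in the model with shift $u$, we obtain $\liminf_n\int e_n(u)\,du\ge\tau$. The reverse Fatou lemma gives $\int\limsup_ne_n(u)\,du\ge\tau$. Hence some fixed $u$ has $\limsup_ne_n(u)\ge\tau$. ∎
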